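\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{esint}

\calclayout

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mR}{\mathcal{R}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}

\title[Fillable sets and Poincar\'e inequalities]{Fillable sets and Poincar\'e inequalities:\\ a proof without curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eriksson-Bique and Gong proved that a closed set satisfies a $(1,q)$-Poincar\'e inequality if, at each small scale, it occupies all but a sufficiently small fraction of a doubling space with a $(1,p)$-Poincar\'e inequality, where $p<q$. We give a short proof of this theorem, with explicit constants.

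No curves are constructed. The set inherits the $(1,p)$-inequality up to a small multiple of the global Lipschitz constant, and one Lipschitz truncation lets us absorb this error. The only outside tools are McShane's extension, the $5r$-covering lemma and Lebesgue's differentiation theorem.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Poincar\'e inequalities on subsets}

Let $(X,d,\mu)$ be a proper metric space with a Radon measure, and let $Y\subset X$ be closed. This note concerns the following question:

\begin{itemize}
\item[] \textit{If at every scale $Y$ is close in measure to a larger space that supports a Poincar\'e inequality, does $Y$ support one too?}
\end{itemize}

\noindent
We first fix the terminology. For a ball $B=B(x,r)$ we write $\Lambda B=B(x,\Lambda r)$, and $f_B=\fint_B f\,d\mu$ is the mean of $f$ over $B$. We put
\[
\Lip f(x)=\limsup_{y\to x}\frac{|f(y)-f(x)|}{d(y,x)},
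\]
with the value $0$ at isolated points.

\begin{definition}
A space is {\sc $D$-doubling at scale $r_0$} if $0<\mu(2B)\le D\mu(B)$ for every ball $B$ of radius less than $r_0$.
\end{definition}

\begin{definition}\label{def:PI}
A space satisfies a {\sc $(1,p)$-Poincar\'e inequality at scale $r_0$}, with constants $(C,\Lambda)$, if
\[
\fint_B|f-f_B|\,d\mu\le Cr\Big(\fint_{\Lambda B}(\Lip f)^p\,d\mu\Big)^{1/p}
\]
for every Lipschitz function $f$ and every ball $B$ of radius $r<r_0$.
\end{definition}

Such inequalities are a basic hypothesis in the theory of quasiconformal maps \cite{HK} and in the differentiation of Lipschitz functions \cite{Ch}. They are known to pass to uniform domains \cite{BS} and to the complements of suitably porous null sets \cite{KST}. Sets with empty interior are harder to treat. Mackay, Tyson and Wildrick \cite{MTW} showed that non-self-similar Sierpi\'nski carpets of positive area satisfy a $(1,p)$-Poincar\'e inequality for all $p>1$, by building explicit families of curves.

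Eriksson-Bique and Gong \cite{EG} then answered the question in general. Their main result, \cite[Theorem 2.7]{EG}, says that a set which admits sufficiently tight \emph{fillings} with a $(1,p)$-Poincar\'e inequality satisfies a $(1,q)$-Poincar\'e inequality for a prescribed $q>p$. Their examples in $\R^d$, in the Heisenberg group and in metric spaces all rest on it. The exponent $q=1$ needs stronger hypotheses, and they treat it by isoperimetric methods in \cite{EG2}.

Our purpose is to give a short proof of their main result, which is Theorem \ref{thm:main} below.

\subsection{Methodology:\ extending functions vs.\ repairing curves}

The proof in \cite{EG} has four parts. The Poincar\'e inequality of a filling is converted into the existence of curves that nearly avoid obstacles. An infinite recursion shows that $Y$ is locally quasiconvex. Curves in the filling are then rerouted through $Y$. Finally, an iteration on curve fragments converts obstacle avoidance back into a Poincar\'e inequality.

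We work with functions throughout and need none of these steps. Extend an $L$-Lipschitz function from $Y$ to a filling and apply the Poincar\'e inequality there. If the added part has density at most $\epsilon$, the result is the desired inequality on $Y$, up to an error $\epsilon^{1/p}L$.

To remove the error, let $K$ be the best constant in a pointwise $(1,q)$-Poincar\'e inequality for a given $f$. Normalize the maximal function of $\Lip f$ to be at most $1$ at two given points. Outside a set of density about $A^{-q}$, a truncation of $f$ is $AK$-Lipschitz. We extend it across that set and apply the inequality with error to the extension. This gives
\[
K\le c+c\,A\,(A^{-q}+\epsilon)^{1/p}K .
\]
Since $q>p$, the last term is absorbed once $A$ is large and $\epsilon\le A^{-q}$.

The ingredients have a long history. Extending a function from a sublevel set of a maximal function is the Lipschitz truncation of Liu \cite{Liu} and Acerbi--Fusco \cite{AF}. Pointwise inequalities come from Haj{\l}asz \cite{Ha} and Heinonen--Koskela \cite{HK}. Truncating at a high level and then absorbing is the idea behind the theorem of Keith and Zhong \cite{KZ}, and it is carried out with McShane extensions in \cite{KLVZ}. Eriksson-Bique \cite{EB2} absorbs a best pointwise constant in the setting of curves, as does \cite[\S5]{EG}, and our Lemma \ref{lem:max} is a form of his ``max-max'' estimate. He also proved, following work of Bate and Li \cite{BL}, that various weak Poincar\'e inequalities imply a true one for some finite exponent \cite{EB1}. Our contribution is to observe that fillings are needed only to produce the inequality with error, and that this inequality improves itself directly.

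\subsection{General structure of the paper}

Section \S\ref{sec:intermediate} contains two standard lemmas, the main theorem, and the self-improvement result behind it, Theorem \ref{thm:improve}. In Section \S\ref{sec:fill} we deduce the former theorem from the latter. Section \S\ref{sec:sponges} shows how it applies to sponges, and Section \S\ref{sec:general} proves Theorem \ref{thm:improve}.

The complete proof of the main theorem consists of \S\ref{sec:intermediate}, \S\ref{sec:fill} and \S\ref{sub:proof}. The final subsection is a supplement: when $p>1$, the same argument reaches an exponent below $p$.

\section{Intermediate results}\label{sec:intermediate}

\subsection{Notation and basic tools}

Balls are open, and the constants $C,D,\Lambda$ are at least $1$. A subset $Z\subset X$ carries the restricted metric and measure, and $B_Z(x,r)=B(x,r)\cap Z$. If a function has domain $Z$, its pointwise Lipschitz constant is computed in $Z$.

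We use three textbook facts; see \cite[Chapters 1 and 6]{He} and \cite[\S3.4]{HKST}.
\begin{itemize}
\item (McShane) A real $L$-Lipschitz function on a subset of a metric space has an $L$-Lipschitz extension to the whole space.
\item ($5r$-covering) A family of balls with bounded radii has a disjoint subfamily $\{B_i\}$ such that the balls $5B_i$ cover the union of the family.
\item (Lebesgue) If $\mu$ is doubling at some scale and $h$ is locally integrable, then $h_{B(x,r)}\to h(x)$ as $r\to0$, for almost every $x$.
\end{itemize}
The next two lemmas are also known, and we include their proofs.

\begin{lemma}\label{lem:local}
Let $Z$ be doubling at some scale, let $G\subset Z$ be Borel, and let $u\colon Z\to\R$ be $L$-Lipschitz. Then $\Lip u=\Lip(u|_G)$ almost everywhere on $G$.
\end{lemma}

\begin{proof}
Let $x\in G$ be a density point of $G$, and let $0<\theta<1$. By doubling, for $w\ne x$ near $x$ the ball $B(w,\theta d(w,x))$ carries a fixed fraction of the measure of $B(x,2d(w,x))$. If $w$ is close enough to $x$, it therefore contains a point $w'\in G$, and
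\[
\frac{|u(w)-u(x)|}{d(w,x)}\le\theta L+(1+\theta)\frac{|u(w')-u(x)|}{d(w',x)} .
\]
Letting $w\to x$ and then $\theta\to0$ gives $\Lip u(x)\le\Lip(u|_G)(x)$. The reverse inequality is clear.
\end{proof}

Given an exponent $q\ge1$ and a bounded Borel function $g\ge0$, put
\[
M_Rg(x)=\sup_{0<s\le R}\Big(\fint_{B(x,s)}g^q\,d\mu\Big)^{1/q}.
\]
This function is Borel, since rational $s$ suffice in the supremum.

\begin{lemma}\label{lem:max}
Let $Z$ be $D$-doubling at scale $r_0$, let $x\in Z$, and let $0<t\le R<r_0/4$. Then for all $\alpha>0$,
\[
\frac{\mu(\{M_Rg>\alpha\}\cap B(x,t))}{\mu(B(x,t))}\le\frac{D^4m}{\alpha^q},
\qquad\text{where } m=\sup_{2t\le s\le2R}\fint_{B(x,s)}g^q\,d\mu .
\]
\end{lemma}

\begin{proof}
We may assume that $\alpha^q>D^2m$. Each $z\in B(x,t)$ with $M_Rg(z)>\alpha$ is the center of a ball, of radius $\rho\le R$, on which the mean of $g^q$ exceeds $\alpha^q$. We must have $\rho<t$: otherwise $B(z,\rho)\subset B(x,2\rho)\subset B(z,4\rho)$, and that mean would be at most $D^2m$. So these balls lie in $B(x,2t)$. If $\{B_i\}$ is the subfamily given by the $5r$-covering lemma, then
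\[
\sum_i\mu(5B_i)\le D^3\sum_i\mu(B_i)\le\frac{D^3}{\alpha^q}\int_{B(x,2t)}g^q\,d\mu\le\frac{D^4m}{\alpha^q}\,\mu(B(x,t)).\qedhere
\]
\end{proof}

\subsection{Poincar\'e inequalities via fillings}

The following notion is \cite[Definition 2.6]{EG}.

\begin{definition}\label{def:fill}
A closed set $Y\subset X$ is {\sc $(\epsilon,D,C,\Lambda,p)$-fillable up to scale $r_0$} if for each $r\in(0,r_0)$ there is a closed set $\Omega_r\subset X$, called a {\sc filling}, such that
\begin{enumerate}
\item $Y\subset\Omega_r$;
\item $\mu(B_{\Omega_r}(x,r)\setminus Y)<\epsilon\,\mu(B_{\Omega_r}(x,r))$ for all $x\in Y$;
\item at scale $2r$, the space $\Omega_r$ is $D$-doubling and satisfies a $(1,p)$-Poincar\'e inequality with constants $(C,\Lambda)$.
\end{enumerate}
It is {\sc asymptotically $p$-Poincar\'e fillable} if there are $D,C,\Lambda$ such that, for every $\epsilon>0$, this holds for some $r_0>0$.
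\end{definition}

\begin{theorem}[Eriksson-Bique--Gong]\label{thm:main}
Fix $p\in[1,\infty)$ and $D,C,\Lambda\ge1$. For each $q\in(p,\infty)$ there are $\epsilon_q,C_q>0$, depending only on $p,q,D,C,\Lambda$, for which the following hold.
\begin{itemize}
\item[(a)] If $Y$ is $(\epsilon_q,D,C,\Lambda,p)$-fillable up to scale $r_0$, then it is $2D$-doubling at scale $r_0$ and satisfies a $(1,q)$-Poincar\'e inequality at scale $r_0/(32\Lambda^2)$, with constants $(C_q,16\Lambda)$.
\item[(b)] If $Y$ is asymptotically $p$-Poincar\'e fillable, then for every $q>p$ it satisfies a $(1,q)$-Poincar\'e inequality at some positive scale.
\end{itemize}
\end{theorem}

\begin{remark}
In \cite{EG} the ambient space $X$ is also assumed to be doubling, which we do not need. That paper writes one letter for both constants in Definition \ref{def:PI}, so its hypothesis is the case $\Lambda=C$. In the conclusion the two constants may differ, as is customary and as they do at the end of the proof of \cite[Theorem 5.5]{EG}.
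\end{remark}

\subsection{Poincar\'e inequalities with an error term}

The only information that we keep from the fillings is the following intrinsic property.

\begin{definition}
A space satisfies a {\sc $(1,p)$-Poincar\'e inequality with error $\delta$} at scale $r_0$, with constants $(C,\Lambda)$, if
\begin{equation}\label{eq:error}
\fint_B|u-u_B|\,d\mu\le Cr\bigg[\Big(\fint_{\Lambda B}(\Lip u)^p\,d\mu\Big)^{1/p}+\delta L\bigg]
\end{equation}
for every $L\ge0$, every $L$-Lipschitz function $u$, and every ball $B$ of radius $r<r_0$.
\end{definition}

A small error can be traded for a larger exponent. We prove this in \S\ref{sub:proof}, using only the two lemmas above and McShane's extension.

\begin{theorem}\label{thm:improve}
Let $1\le p<q<\infty$ and $D,C,\Lambda\ge1$, and put
\begin{equation}\label{eq:choice}
A=\max\big\{2,(32CD^6)^{p/(q-p)}\big\},\qquad\delta=A^{-q/p}.
\end{equation}
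Suppose that, at scale $r_0$, the space $Y$ is $D$-doubling and satisfies a $(1,p)$-Poincar\'e inequality with error $\delta$ and constants $(C,\Lambda)$. Then it satisfies a $(1,q)$-Poincar\'e inequality at scale $r_0/(32\Lambda)$, with constants
\[
\Big(\frac{64q}{q-1}\,CD^{10+\log_2\Lambda},\ 16\Lambda\Big).
\]
\end{theorem}

\section{Proof that fillable sets satisfy Poincar\'e inequalities}\label{sec:fill}

\subsection{What a set inherits from its fillings}

\begin{lemma}\label{lem:inherit}
Let $Y$ be $(\epsilon,D,C,\Lambda,p)$-fillable up to scale $r_0$, with $\epsilon\le\frac12$. Then $Y$ is $2D$-doubling at scale $r_0$. At scale $r_0/\Lambda$ it satisfies a $(1,p)$-Poincar\'e inequality with error $\epsilon^{1/p}$ and constants $(C_1,\Lambda)$, where $C_1=4C(2D)^{1+\log_2\Lambda}$.
\end{lemma}

\begin{proof}
Let $x\in Y$ and $r<r_0$. Condition (2) of Definition \ref{def:fill} gives
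\begin{equation}\label{eq:half}
0<\mu(B_{\Omega_r}(x,r))\le2\mu(B_Y(x,r)).
\end{equation}
Hence $0<\mu(B_Y(x,2r))\le\mu(B_{\Omega_r}(x,2r))\le2D\mu(B_Y(x,r))$, which is the doubling claim.

Now let $r<r_0/\Lambda$, and put $\Omega=\Omega_{\Lambda r}$, $B=B_Y(x,r)$ and $B'=B_\Omega(x,r)$. By \eqref{eq:half} at radius $\Lambda r$ and the doubling of $Y$,
\[
\mu(B')\le\mu(\Lambda B')\le2\mu(\Lambda B)\le2(2D)^{1+\log_2\Lambda}\mu(B).
\]
Given an $L$-Lipschitz function $u$ on $Y$, let $U$ be an $L$-Lipschitz extension to $\Omega$. The Poincar\'e inequality of $\Omega$ yields
\[
\fint_B|u-u_B|\,d\mu\le2\fint_B|U-U_{B'}|\,d\mu\le C_1r\Big(\fint_{\Lambda B'}(\Lip U)^p\,d\mu\Big)^{1/p}.
\]
By Lemma \ref{lem:local}, $\Lip U=\Lip u$ almost everywhere on $Y$. Moreover $\Lip U\le L$ everywhere, and $\mu(\Lambda B'\setminus Y)\le\epsilon\mu(\Lambda B')$. Therefore
\[
\fint_{\Lambda B'}(\Lip U)^p\,d\mu\le\fint_{\Lambda B}(\Lip u)^p\,d\mu+\epsilon L^p,
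\]
and the claim follows on taking $p$-th roots.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Define $A$ and $\delta$ by \eqref{eq:choice}, with $(2D,C_1)$ in place of $(D,C)$, and put $\epsilon_q=\delta^p=A^{-q}\le\frac12$. By Lemma \ref{lem:inherit}, a set $Y$ as in Part (a) meets the hypotheses of Theorem \ref{thm:improve} at scale $r_0/\Lambda$. This proves Part (a).

In Part (b) the constants $D,C,\Lambda$ are fixed. Given $q>p$, the set $Y$ is thus $(\epsilon_q,D,C,\Lambda,p)$-fillable up to some positive scale, and Part (a) applies. \qed

\section{Application: Sierpi\'nski sponges}\label{sec:sponges}

For the reader's convenience, we recall how fillings arise in the examples of \cite[\S4]{EG}. Fix $Q>0$, $a\ge1$, and positive integers $n_k$ with $\sum_kn_k^{-Q}<\infty$. Put $s_0=1$ and $s_k=s_{k-1}/n_k$. Let $\Omega\subset X$ be closed, and for $k\ge1$ let $\mR_k$ be a family of open subsets of $\Omega$. Assume that:
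\begin{enumerate}
\item each $R\in\mR_k$ has diameter at most $as_k$;
\item each $R\in\mR_k$ lies at distance at least $s_{k-1}/a$ from $X\setminus\Omega$ and from all other members of $\mR_1\cup\dots\cup\mR_k$;
\item if $Z$ is $X$, $\Omega$, or one of the sets $X\setminus R$, then $r^Q/a\le\mu(B_Z(x,r))\le ar^Q$ for $x\in Z$ and $r<1/a$, and $Z$ satisfies a $(1,p)$-Poincar\'e inequality at scale $1/a$ with fixed constants $(C,\Lambda)$.
\end{enumerate}
In \cite{EG}, Condition (3) is obtained from the uniformity of $\Omega$ and $X\setminus R$, by way of \cite{BS}.

\begin{corollary}\label{cor:sponge}
The set $S=\Omega\setminus\bigcup_k\bigcup_{R\in\mR_k}R$ is asymptotically $p$-Poincar\'e fillable. Hence, for each $q>p$, it satisfies a $(1,q)$-Poincar\'e inequality at some positive scale.
\end{corollary}

\begin{proof}
For small $r$ choose $k$ with $s_k\le8a\Lambda r<s_{k-1}$, and note that $k\to\infty$ as $r\to0$. Let $\Omega_r$ be $\Omega$ with the members of $\mR_1,\dots,\mR_k$ removed. By (2), inside any ball of radius $4\Lambda r$ the set $\Omega_r$ coincides with $\Omega$ or with a single $X\setminus R$. By (3), it is then doubling and satisfies a $(1,p)$-Poincar\'e inequality at scale $2r$, with constants independent of $r$.

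Let $x\in S$ and $l>k$. In each $R\in\mR_l$ that meets $B(x,r)$, choose a point of $B(x,r)$. The balls of radius $s_{l-1}/(2a)$ about these points are disjoint and lie in $B(x,5\Lambda r)$. So there are at most $c(r/s_{l-1})^Q$ such sets $R$, and by (1) each has measure at most $cs_l^Q$, where $c=c(a,Q,\Lambda)$. Since $\mu(B_{\Omega_r}(x,r))\ge r^Q/a$, the density of $\Omega_r\setminus S$ in this ball is at most $ac^2\sum_{l>k}n_l^{-Q}$. This tends to $0$ with $r$, so Theorem \ref{thm:main}(b) applies.
\end{proof}

For example, let $d\ge2$ and let $n_k\ge3$ be odd, with $\sum_kn_k^{-d}<\infty$. Start with $\Omega=[0,1]^d$. At stage $k$, divide each remaining cube into $n_k^d$ equal cubes and remove the interior of the central one. Conditions (1)--(3) hold with $Q=d$ and $p=1$, so the resulting sponge satisfies a $(1,q)$-Poincar\'e inequality at small scales for all $q>1$. As it is compact and connected, chaining finitely many small balls removes the restriction on the scale; compare \cite{BB}.

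\section{General Poincar\'e results}\label{sec:general}

In this section all points and balls belong to $Y$. At scale $r_0$, this space is $D$-doubling and satisfies \eqref{eq:error}.

\subsection{Proof of Theorem \ref{thm:improve}}\label{sub:proof}

We begin with the usual telescoping estimate.

\begin{lemma}\label{lem:telescope}
Let $0<r=d(x,y)<r_0/2$, and let $F$ be $L$-Lipschitz. Suppose that
\[
\Big(\fint_{B(z,t)}(\Lip F)^p\,d\mu\Big)^{1/p}\le\beta\qquad\text{for } z\in\{x,y\}\text{ and } 0<t\le2\Lambda r.
\]
Then $|F(x)-F(y)|\le8CD^2r(\beta+\delta L)$.
\end{lemma}

\begin{proof}
Put $\omega=C(\beta+\delta L)$. For $z\in\{x,y\}$ and $s\le2r$, inequality \eqref{eq:error} gives $\fint_{B(z,s)}|F-F_{B(z,s)}|\,d\mu\le\omega s$, and so $|F_{B(z,s/2)}-F_{B(z,s)}|\le D\omega s$. Summing over dyadic radii and using the continuity of $F$, we get
\[
|F(x)-F_{B(x,2r)}|\le4D\omega r\quad\text{and}\quad|F(y)-F_{B(y,r)}|\le2D\omega r.
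\]
Since $B(y,r)\subset B(x,2r)\subset B(y,4r)$, we also have $|F_{B(y,r)}-F_{B(x,2r)}|\le2D^2\omega r$. Adding these three bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:improve}]
Fix a Lipschitz function $f$ on $Y$ and a number $\eta>0$, and put $g=\Lip f+\eta$.

\medskip
\textbf{Step 1:\ The best pointwise constant.}
For $x\ne y$ let
\[
\lambda(x,y)=\max\big\{M_{4\Lambda d(x,y)}g(x),\,M_{4\Lambda d(x,y)}g(y)\big\}.
\]
Let $K\ge0$ be the least constant such that
\begin{equation}\label{eq:K}
|f(x)-f(y)|\le K\lambda(x,y)\,d(x,y)\qquad\text{whenever }0<d(x,y)<\frac{r_0}{16\Lambda}.
\end{equation}
It is finite, because $f$ is Lipschitz and $\lambda(x,y)\ge\eta$. We will show that $K\le16CD^2$.

\medskip
\textbf{Step 2:\ Lipschitz truncation.}
Fix $x,y$ as in \eqref{eq:K}. Write $r=d(x,y)$, $\lambda=\lambda(x,y)$ and $R=2\Lambda r$, and let
\[
E=\{M_Rg>A\lambda\},\qquad G=Y\setminus E.
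\]
For $z\in\{x,y\}$ we have $M_{2R}g(z)\le\lambda$. Thus $x,y\in G$, and Lemma \ref{lem:max} gives
\begin{equation}\label{eq:bad}
\mu(E\cap B(z,t))\le D^4A^{-q}\mu(B(z,t))\qquad\text{for } z\in\{x,y\}\text{ and } 0<t\le R.
\end{equation}

Let $u$ be $f$ truncated to the interval with endpoints $f(x)$ and $f(y)$; that is, $u(v)$ is the point of this interval nearest to $f(v)$. We claim that $u|_G$ is $AK\lambda$-Lipschitz. Let $v,w\in G$ be distinct. If $d(v,w)\le r/2$, then $4\Lambda d(v,w)\le R$, so $\lambda(v,w)\le A\lambda$. By \eqref{eq:K} for the pair $v,w$,
\[
|u(v)-u(w)|\le|f(v)-f(w)|\le AK\lambda\,d(v,w).
\]
If $d(v,w)>r/2$, then by \eqref{eq:K} for the pair $x,y$ and the bound $A\ge2$,
\[
|u(v)-u(w)|\le|f(x)-f(y)|\le K\lambda r\le AK\lambda\,d(v,w).
\]

This proves the claim. Let $F$ be an $AK\lambda$-Lipschitz extension of $u|_G$ to $Y$. Then $F(x)=f(x)$ and $F(y)=f(y)$. Lemma \ref{lem:local} gives $\Lip F=\Lip(u|_G)\le\Lip f$ almost everywhere on $G$, so
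\begin{equation}\label{eq:grad}
\Lip F\le g\,1_G+AK\lambda\,1_E\qquad\text{almost everywhere.}
\end{equation}

\medskip
\textbf{Step 3:\ Absorption.}
Let $z\in\{x,y\}$ and $0<t\le R$. By H\"older's inequality, $(\fint_{B(z,t)}g^p\,d\mu)^{1/p}\le\lambda$. Together with \eqref{eq:bad} and \eqref{eq:grad}, this shows that
\[
\Big(\fint_{B(z,t)}(\Lip F)^p\,d\mu\Big)^{1/p}\le\lambda+D^4A^{1-q/p}K\lambda .
\]
Apply Lemma \ref{lem:telescope} with $L=AK\lambda$, for which $\delta L=A^{1-q/p}K\lambda$. By the choice of $A$ in \eqref{eq:choice},
\[
|f(x)-f(y)|\le8CD^2\big(1+2D^4A^{1-q/p}K\big)\lambda r\le\Big(8CD^2+\frac K2\Big)\lambda r .
\]
The pair $x,y$ was arbitrary, so $K\le8CD^2+K/2$. As $K$ is finite, $K\le16CD^2$.

\medskip
\textbf{Step 4:\ Integration.}
Now let $B$ be a ball of radius $r<r_0/(32\Lambda)$. For $x,y\in B$, inequality \eqref{eq:K} gives $|f(x)-f(y)|\le2Kr\,(M_{8\Lambda r}g(x)+M_{8\Lambda r}g(y))$. Averaging over $x$ and $y$, we obtain
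\[
\fint_B|f-f_B|\,d\mu\le4Kr\fint_BM_{8\Lambda r}g\,d\mu .
\]
Apply Lemma \ref{lem:max} on $B$, with $t=r$ and $R=8\Lambda r$. By doubling, the number $m$ in that lemma is at most $D^{4+\log_2\Lambda}\fint_{16\Lambda B}g^q\,d\mu$. Since $q>1$,
\[
\fint_BM_{8\Lambda r}g\,d\mu\le\int_0^\infty\min\{1,D^4m\alpha^{-q}\}\,d\alpha=\frac q{q-1}(D^4m)^{1/q}.
\]
Combining these estimates with $K\le16CD^2$ gives
\[
\fint_B|f-f_B|\,d\mu\le\frac{64q}{q-1}\,CD^{10+\log_2\Lambda}\,r\Big(\fint_{16\Lambda B}(\Lip f+\eta)^q\,d\mu\Big)^{1/q}.
\]
It remains to let $\eta\to0$.
\end{proof}

\subsection{No loss of exponent when $p>1$}

It is noted in \cite{EG} that for $p>1$ one can avoid the loss in the exponent by applying the theorem of Keith and Zhong \cite{KZ} to the fillings. We can instead insert their device of averaging several truncations into Step 3.

\begin{theorem}
If $p>1$, there are $q\in(1,p)$ and $\delta>0$, depending only on $p,D,C$, for which the conclusion of Theorem \ref{thm:improve} holds with its first constant doubled. Consequently, by Lemma \ref{lem:inherit}, Theorem \ref{thm:main} also holds for some $q<p$.
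\end{theorem}

\begin{proof}
Choose an integer $N$ with $p-1/N>1$ and $80CD^6N^{1/p-1}\le1$. Put $q=p-1/N$ and $\delta=2^{-N}/N$. Steps 1, 2 and 4 used only that $q>1$ and $A\ge2$, so it suffices to show that $K\le32CD^2$.

Fix $x,y$ as in Step 2. For $j=1,\dots,N$, let $E_j,G_j,F_j$ be given by that step with $A=2^j$. The average $F=\frac1N\sum_jF_j$ is $2^NK\lambda$-Lipschitz and agrees with $f$ at $x$ and $y$. Since $G_j\subset G_N$, inequality \eqref{eq:grad} gives
\[
\Lip F\le g\,1_{G_N}+\frac{K\lambda}N\,h\quad\text{almost everywhere},\qquad\text{where } h=\sum_{j=1}^N2^j1_{E_j}.
\]
Let $B=B(z,t)$ with $z\in\{x,y\}$ and $t\le R$. By Lebesgue's theorem, $g\le2^N\lambda$ almost everywhere on $G_N$. Hence
\[
\fint_Bg^p1_{G_N}\,d\mu\le(2^N\lambda)^{p-q}\lambda^q=2\lambda^p.
\]
At each point $h$ is at most twice its largest term, so $h^p\le2^p\sum_j2^{jp}1_{E_j}$. By \eqref{eq:bad},
\[
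\fint_Bh^p\,d\mu\le2^pD^4\sum_{j=1}^N2^{j(p-q)}\le2^{p+1}D^4N .
\]
Lemma \ref{lem:telescope} therefore applies with $\beta=2\lambda+4D^4N^{1/p-1}K\lambda$ and $\delta L=K\lambda/N$. As in Step 3, we conclude that
\[
K\le8CD^2\big(2+5D^4N^{1/p-1}K\big)\le16CD^2+\frac K2 .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} E.~Acerbi and N.~Fusco, \emph{Semicontinuity problems in the calculus of variations}, Arch. Rational Mech. Anal. \textbf{86} (1984), 125--145.

\bibitem{BL} D.~Bate and S.~Li, \emph{Differentiability and Poincar\'e-type inequalities in metric measure spaces}, Adv. Math. \textbf{333} (2018), 868--930.

\bibitem{BB} A.~Bj\"orn and J.~Bj\"orn, \emph{Local and semilocal Poincar\'e inequalities on metric spaces}, J. Math. Pures Appl. \textbf{119} (2018), 158--192.

\bibitem{BS} J.~Bj\"orn and N.~Shanmugalingam, \emph{Poincar\'e inequalities, uniform domains and extension properties for Newton--Sobolev functions in metric spaces}, J. Math. Anal. Appl. \textbf{332} (2007), 190--208.

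\bibitem{Ch} J.~Cheeger, \emph{Differentiability of Lipschitz functions on metric measure spaces}, Geom. Funct. Anal. \textbf{9} (1999), 428--517.

\bibitem{EB1} S.~Eriksson-Bique, \emph{Characterizing spaces satisfying Poincar\'e inequalities and applications to differentiability}, Geom. Funct. Anal. \textbf{29} (2019), 119--189.

\bibitem{EB2} S.~Eriksson-Bique, \emph{Alternative proof of Keith--Zhong self-improvement and connectivity}, Ann. Acad. Sci. Fenn. Math. \textbf{44} (2019), 407--425.

\bibitem{EG} S.~Eriksson-Bique and J.~Gong, \emph{Almost uniform domains and Poincar\'e inequalities}, Trans. London Math. Soc. \textbf{8} (2021); arXiv:1910.02236.

\bibitem{EG2} S.~Eriksson-Bique and J.~Gong, \emph{Isoperimetric and Poincar\'e inequalities on non-self-similar Sierpi\'nski sponges: the borderline case}, arXiv:2111.07861.

\bibitem{Ha} P.~Haj{\l}asz, \emph{Sobolev spaces on an arbitrary metric space}, Potential Anal. \textbf{5} (1996), 403--415.

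\bibitem{He} J.~Heinonen, \emph{Lectures on analysis on metric spaces}, Springer, New York, 2001.

\bibitem{HK} J.~Heinonen and P.~Koskela, \emph{Quasiconformal maps in metric spaces with controlled geometry}, Acta Math. \textbf{181} (1998), 1--61.

\bibitem{HKST} J.~Heinonen, P.~Koskela, N.~Shanmugalingam and J.~T. Tyson, \emph{Sobolev spaces on metric measure spaces}, Cambridge University Press, Cambridge, 2015.

\bibitem{KZ} S.~Keith and X.~Zhong, \emph{The Poincar\'e inequality is an open ended condition}, Ann. of Math. (2) \textbf{167} (2008), 575--599.

\bibitem{KLVZ} J.~Kinnunen, J.~Lehrb\"ack, A.~V. V\"ah\"akangas and X.~Zhong, \emph{Maximal function estimates and self-improvement results for Poincar\'e inequalities}, Manuscripta Math. \textbf{158} (2019), 119--147.

\bibitem{KST} P.~Koskela, N.~Shanmugalingam and H.~Tuominen, \emph{Removable sets for the Poincar\'e inequality on metric spaces}, Indiana Univ. Math. J. \textbf{49} (2000), 333--352.

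\bibitem{Liu} F.-C. Liu, \emph{A Luzin type property of Sobolev functions}, Indiana Univ. Math. J. \textbf{26} (1977), 645--651.

\bibitem{MTW} J.~M. Mackay, J.~T. Tyson and K.~Wildrick, \emph{Modulus and Poincar\'e inequalities on non-self-similar Sierpi\'nski carpets}, Geom. Funct. Anal. \textbf{23} (2013), 985--1034.

\end{thebibliography}

\end{document}
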